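\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\s}{\sigma}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
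\newcommand{\cR}{{\mathcal R}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\uA}{\underline{\cA}}
\newcommand{\uB}{\underline{\cB}}
\newcommand{\uC}{\underline{\cC}}
\newcommand{\uG}{\underline{\cG}}
\newcommand{\uY}{\underline{\cY}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\sU}{{\mathsf U}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}

\begin{document}
\title[A decreasing invariant that detects simple normal crossings]
{Desingularization avoiding simple normal crossings by an invariant that drops at every blowing-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14E15; Secondary 14B05, 14J17, 32S45}
\keywords{resolution of singularities, simple normal crossings, total transform, functoriality}

\begin{abstract}
To every nonzero ideal on a smooth variety in characteristic zero we attach an upper-semicontinuous function with rational values, which depends only on the ideal and vanishes exactly at its points of simple normal crossings (snc). The maximum locus is smooth, and blowing it up lowers the maximum for the total transform. Finitely many repetitions give a desingularization that avoids snc points at every step. No history, boundary divisor or weighted blowing-up is used. The function commutes with every smooth morphism that preserves the snc locus, and this class of morphisms is the largest possible.
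\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This article concerns resolution of singularities by blowings-up that never touch a point of simple normal crossings. Bierstone, Da Silva, Milman and Vera Pacheco \cite[Thm.\,1.4]{BDMV} proved that every embedded hypersurface in characteristic zero has such a resolution. It is functorial for smooth morphisms that preserve the number of irreducible components at each point. Some of their centres are selected by the invariant of \cite{BMinv}, which depends on the preceding blowings-up, and the others by a separate cleaning procedure. We show that it suffices to blow up the worst points of the total transform, as measured by one fixed function, and that every blowing-up gives an improvement. We also obtain the widest functoriality compatible with the problem.

\begin{definitions}\label{def:snc}
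Throughout, $Z$ is a smooth scheme of finite type over a field of characteristic zero, and $\cI\subset\cO_Z$ is a coherent ideal with nowhere dense zero set. Points need not be closed. We write
$$
\cI=\cO_Z(-D)\cdot\cR,
$$
where $D$ is an effective divisor and $V(\cR)$ has codimension at least two. A \emph{component} of $D$ means an irreducible component, and its \emph{weight} is its multiplicity in $D$.

The ideal $\cI$ is \emph{snc} at $a$ if $\cI_a$ is generated by a monomial in a regular system of parameters of $\cO_{Z,a}$. It is \emph{nc} at $a$ if this holds on an \'etale neighbourhood. The non-snc points form a closed set $\Sigma(\cI)$ of codimension at least two. A smooth morphism or ground field extension $\varphi$ \emph{preserves the snc locus} if $\Sigma(\varphi^*\cI)=\varphi^{-1}\Sigma(\cI)$.
\end{definitions}

\begin{definition}\label{def:perm}
A reduced locally closed subscheme $Y\subset Z$ is \emph{permissible} at $a\in Y$ if it is smooth at $a$ and, on an \'etale neighbourhood of $a$,
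\begin{equation}\label{eq:perm}
\cI=\cI_1\cdot u_1^{m_1}\cdots u_p^{m_p}\qquad(p\geq0,\ m_i>0),
\end{equation}
where
\begin{enumerate}
\item[(a)] $\cI_1$ has constant order on $Y$;
\item[(b)] $u_1,\ldots,u_p$ restrict to part of a regular system of parameters of $Y$ at $a$;
\item[(c)] the hypersurfaces $(u_i=0)$ lie over distinct components of $D$.
\end{enumerate}
\end{definition}

A permissible centre is snc with respect to \emph{every} snc divisor supported in $D$ (Lemma \ref{lem:perm}). We can therefore respect the exceptional divisor without knowing which components are exceptional.

\begin{theorem}\label{thm:main}
One can assign to every pair $(Z,\cI)$ a function $\iota_\cI\colon Z\to\IQ_{\geq0}$ with the following properties. Call a connected component of a set $(\iota_\cI=\lambda)$, $\lambda>0$, a \emph{stratum}.
\begin{enumerate}
\item $\iota_\cI$ is upper-semicontinuous, takes finitely many values, and vanishes exactly at the snc points of $\cI$.
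\item Every stratum is smooth and permissible.
\item If $\s$ is the blowing-up of a closed stratum $C$, then $\iota_{\s^*\cI}<\iota_\cI(C)$ on $\s^{-1}(C)$. Here $\s^*\cI$ is the total transform.
\item Every sequence of blowings-up of closed strata of the successive total transforms is finite.
\item If $\varphi$ is a smooth morphism or a ground field extension, then $\iota_{\varphi^*\cI}=\iota_\cI\circ\varphi$ if and only if $\varphi$ preserves the snc locus.
\end{enumerate}
\end{theorem}

In particular, we can principalize $\cI$ by repeatedly blowing up the maximum locus. For hypersurfaces this gives the following strengthening of \cite[Thm.\,1.4]{BDMV}.

\begin{corollary}\label{cor:main}
Let $X\subset Z$ be a reduced hypersurface, and let $E$ be an snc divisor having no component in common with $X$. There is a sequence of blowings-up
$$
Z=Z_0\longleftarrow Z_1\longleftarrow\cdots\longleftarrow Z_t
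$$
with smooth centres $C_j\subset Z_j$ and the following properties. Let $X_j$ be the strict transform of $X$, let $E_j$ consist of the strict transform of $E$ and the exceptional divisors, and let $D_j$ be the pull-back of the divisor $X+E$.
\begin{enumerate}
\item $C_j$ lies in $X_j$, is snc with respect to $E_j$, and contains no snc point of $(X_j,E_j)$. The pair $(X_t,E_t)$ is snc.
\item $C_j$ is the maximum locus of $\iota_{\cO(-D_j)}$, so it is determined by $D_j$ alone. The maximum decreases strictly with $j$.
\item Up to blowings-up with empty centre, the sequence commutes with all smooth morphisms and field extensions that preserve the snc locus of $X+E$.
\end{enumerate}
\end{corollary}

A sequence as in (1) modifies precisely the non-snc locus, so (3) cannot hold for any other morphism. Example \ref{ex:funct} shows that (3) covers more morphisms than \cite{BDMV}.

Resolutions that are isomorphisms over the original snc locus go back to \cite{Sz}, \cite{Kolog} and \cite{BMmin}. The theorem of \cite{BDMV} was extended to stable snc singularities in \cite{BV}. Recent work preserves the larger nc locus, by admitting further singularities \cite{BB} or by passing to stacks \cite{AT}, \cite{BBB}, \cite{Wl}. An invariant with no history that drops at every step was found by Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and by McQuillan \cite{McQ}. It requires weighted blowings-up of stacks. With smooth centres, no such invariant of the \emph{strict} transform exists \cite[Claim 3.6.3]{Ko}, \cite[\S1.7]{ATW}, and the support of the total transform is not enough either (Example \ref{ex:reduced}). Theorem \ref{thm:main} says that the multiplicities supply the missing information.

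In two respects our invariant is weaker than that of \cite{ATW}. It has no closed formula: the construction involves choices, made once for all ideals, dimensions and fields. Moreover, we do not prove that its set of values is well-ordered, and we do not know whether this can be arranged. Termination holds because each ideal leads to only finitely many values.

Here is the idea of the proof. The order of $D$ increases strictly at every non-snc point over a permissible centre. We can therefore first remove all points where this order is at most a given number $B$. From then on, new exceptional divisors have weight greater than $B$, so the distinction between old and new divisors can be read from the ideal. For a single ideal, this produces a resolution in which a singularity, once blown up, never occurs again (Sections \ref{sec:mono}--\ref{sec:exist}). In Section \ref{sec:alg} we enlarge any such resolution so as to include one more ideal, without changing the order of the singularities already treated. There are only countably many ideals over $\IQ$, and the limit of the orderings is $\iota$.

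The local tools in Section \ref{sec:marked} are due to Hironaka, Bierstone--Milman and Villamayor. Cleaning comes from \cite{BMmin} and \cite{BDMV}, and our treatment of the part of a cosupport that must be kept is close to that of Bravo and Villamayor \cite{BrV}. The device of resolving the closure of an intended centre before blowing it up is used in \cite{Te} and \cite{CJS}.

\section{Marked ideals and examples}\label{sec:marked}
We use the formalism of \cite{BMfunct}, with equivalence taken at a point. Since this differs slightly from the version there, we include the short proofs.

A \emph{marked ideal} $\uA=(U,N,E,\cA,d)$, or $(\cA,d)$ for short, consists of a smooth closed subscheme $N$ of a smooth scheme $U$, an snc divisor $E$ transverse to $N$ (the \emph{boundary}), an ideal $\cA\subset\cO_N$ and a positive integer $d$ (the \emph{mark}). The boundary is not ordered. The \emph{codimension} of $\uA$ is that of $N$, and its \emph{cosupport} is $(\ord\cA\geq d)$.

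A blowing-up is \emph{admissible} if its centre is smooth, lies in the cosupport and is snc with respect to $E$. The transform of $\uA$ lives on the strict transform of $N$. It is obtained by dividing the pull-back of $\cA$ by the $d$th power of the exceptional ideal and adding the exceptional divisor to $E$.

Sums are defined by $(\cA,d)+(\cB,e)=(\cA^e+\cB^d,de)$, and a summand with mark $0$ is omitted. The cosupport of a sum is the intersection of the cosupports, and sums commute with transforms. For a set $F$ of hypersurfaces, $H_F$ denotes their intersection and $\cI_F$ the sum of their ideals.

Where $\cA\neq0$, write $\cA=\cM\cdot\cN$, with $\cM=\prod_{H\in E}\cI_H^{d\mu_H}|_N$ and with $\cN$ divisible by no component of $E$. We call $\mu_H$ the \emph{exponent} of $H$, and set $\nu(a)=\ord_a\cN/d$. Where $\cA=0$, set $\nu=\infty$. If the maximum $\nu_0$ of $\nu$ on the cosupport is positive and finite, the \emph{companion ideal} is
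$$
\uG=\uA+(\cN,d\nu_0).
$$
Its cosupport is the part of the cosupport of $\uA$ where $\nu=\nu_0$, and there its order equals its mark. A blowing-up admissible for $\uG$ takes $(\cN,d\nu_0)$ to the new residual factor, and keeps $\nu\leq\nu_0$.

\begin{definition}
Let $a$ be a point of the cosupport of $\uA$. A \emph{test transformation} is one of the following operations on a neighbourhood of $a$:
\begin{enumerate}
\item an admissible blowing-up;
\item the blowing-up of the intersection of two components of $E$;
\item the projection $U\times\IA^1\to U$;
\item a smooth morphism.
\end{enumerate}
In (2)--(4), $\cA$ is pulled back. The exceptional divisor in (2), and $U\times0$ in (3), are added to the boundary. After a transformation we may choose a point of the new cosupport that maps to $a$ or to a generization of $a$, and continue from that point. A finite sequence of such transformations and choices is a \emph{test sequence}. Two marked ideals with the same $U$ and $E$ are \emph{equivalent at} $a$ if they have the same test sequences.
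\end{definition}

For $\cJ\subset\cO_U$, the test sequences of $\uA+(\cJ|_N,1)$ are those common to $\uA$ and $(U,U,E,\cJ,1)$. So adding $(\cJ,1)$ preserves equivalence.

\begin{lemma}[cf.\ {\cite[Sects.\,5,\,6]{BMfunct}}]\label{lem:equiv}
Let $\uA$ and $\uB$ be equivalent at $a$, and of the same codimension $q$.
\begin{enumerate}
\item They have the same $\nu(a)$ and the same exponents at $a$.
\item If $0<\nu(a)<\infty$, their companion ideals near $a$ are equivalent at $a$.
\item If both marks are $1$, the schemes $V(\cA)$ and $V(\cB)$ have the same Zariski tangent space at $a$.
\item Let $F$ be a set of components of $E$ through $a$. The two marked ideals remain equivalent if we add $(\cI_F,1)$ and delete $F$ from the boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\mu=\ord_a\cA/d$. In $U\times\IA^1$, blow up $(a,0)$, and repeat at the new origin of the line $a\times\IA^1$, $k$ times in all. The last exceptional divisor $H$ has exponent $k(\mu-1)$. An admissible centre of codimension $q+1$ inside $H$ must be $N\cap H$, and blowing it up lowers the exponent by $1$. This can be done $\lfloor k(\mu-1)\rfloor$ times, so the test sequences determine $\mu$.

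Now let $H\in E$. Make instead $k$ blowings-up of the second kind, starting with $H\times0$ and following the same line. At the resulting point, the order divided by $d$ is $k\mu_H+O(1)$. This determines $\mu_H$, and hence $\nu=\mu-\sum\mu_H$.

(2) Along a test sequence common to the two companion ideals, the transform of $\uA$ is the product of the transform of $(\cN,d\nu(a))$ and a Laurent monomial in the boundary. The exponents of this monomial, divided by $d$, depend only on the sequence, $\nu(a)$ and the $\mu_H$. Applying (1) to the transforms of $\uA$ and $\uB$, we see that the companion ideals allow the same next point. At the generic point of a proposed centre, the same argument shows that they allow the same next blowing-up.

(3) Blow up the closure of $a$. The cosupport meets the fibre over $a$ in the projectivized tangent space.

(4) All admissible centres for the new marked ideals lie in the transforms of the members of $F$. Their test sequences are therefore exactly the test sequences for the full boundary in which no blowing-up of the second kind involves $F$.
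\end{proof}

Consider a marked ideal with empty boundary. A \emph{successor} of it is obtained by making a sequence of admissible blowings-up, and then keeping any subset of the exceptional divisors as boundary.

\begin{lemma}[Maximal contact; cf.\ {\cite[Sect.\,4]{BMfunct}}]\label{lem:contact}
Let $\uA=(U,N,\emptyset,\cA,d)$ have order $d$ at $a$. On an \'etale neighbourhood of $a$, there is a marked ideal $\uC$ on a smooth hypersurface $N_1\subset N$, with the same admissible sequences as $\uA$. Corresponding successors of $\uA$ and $\uC$ have the same cosupport and are equivalent at each of its points. If $d=1$, then $\cA$ contains an equation of $N_1$ and $\uC=(\cA|_{N_1},1)$. Moreover, no test sequence of a successor of $\uA$ produces a point of order greater than $d$.
\end{lemma}

\begin{proof}
We can choose generators $g_i$ of $\cA$ and \'etale coordinates $(x,z)$ on $N$ such that $\partial_z^{d-1}g_1$ is $z$ times a unit. Put $N_1=(z=0)$ and $\uC=\sum_{i,\,j<d}(\partial_z^jg_i|_{N_1},d-j)$. The cosupports agree by Taylor's formula.

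Every test transformation reproduces this description, with the boundary defined by coordinates among the $x$. Only an admissible blowing-up needs comment. Choose $x$ so that the centre is a coordinate subspace. In a chart where one of the $x$, say $w$, defines the exceptional divisor, we have $z=wz'$ and $\partial_{z'}^j(g_i/w^d)=w^{j-d}\partial_z^jg_i$. At the remaining points over the centre, the transform of $g_1$ is a unit. Finally, the order is at most $d$ because $\partial_z^dg_1$ is a unit.
\end{proof}

The next lemma is Villamayor's presentation of the multiplicity \cite{Vi}. We need it for all four kinds of test transformations.

\begin{lemma}\label{lem:mult}
Let $Y\subset Z$ be reduced of pure codimension $c$, with multiplicity $e$ at a closed point $a$. On an \'etale neighbourhood $U$ of $a$, there is a marked ideal $\uY=(U,U,\emptyset,\cY,e)$ with the following property. For every successor, and along every test sequence of a successor, the strict transform of $Y$ has multiplicity at most $e$, with equality exactly on the cosupport. If $e=1$, then $\cY=\cI_Y$.
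\end{lemma}

In particular, the equivalence class of a successor depends only on the strict transform of $Y$ and on the boundary.

\begin{proof}
Take \'etale coordinates $(x,t_1,\ldots,t_c)$ such that $x$ generates a reduction of the maximal ideal of $\cO_{Y,a}$. After henselizing and spreading out, we may assume that $Z=S\times\IA^c$, where $S$ is smooth and irreducible, and that $Y\to S$ is finite of generic degree $e$, with every component dominant. Translate each $t_i$ so that its trace is zero. Let
$$
f_i=t_i^e+\sum_{j\geq2}a_{ij}t_i^{e-j},\qquad a_{ij}\in\cO_S,
$$
be its characteristic polynomial, and put $\cY=(f_1,\ldots,f_c)$.

For $s\in S$, Zariski's projection formula gives $e=\sum_{y\mapsto s}[k(y):k(s)]\,e(\fm_s\cO_{Y,y})$. Hence $Y$ has multiplicity at most $e$ at $y$. By Rees's theorem, equality holds exactly when $y$ is the only point over $s$, $k(y)=k(s)$, and $\fm_y$ is integral over $\fm_s\cO_{Y,y}$.

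In that case there is $\lambda_i\in\cO_{S,s}$ such that all conjugates of $t_i-\lambda_i$ have value at least $1$ for an extension of the valuation $\ord_s$. Taking the trace gives $\lambda_i\in\fm_s$, and so $a_{ij}\in\fm_s^j$ for all $i,j$. Conversely, these inclusions imply the three conditions, with $t(y)=0$. Thus the points of multiplicity $e$ form the cosupport.

Each test transformation reproduces this situation \'etale locally, with the boundary pulled back from $S$. For the last three kinds, we change the base $S$ and the $f_i$ pull back. For an admissible centre $C\subset S\times0$, the equations $f_i$ show that the strict transform of $Y$ and the new cosupport lie in the charts where a function $w$ on $S$ defines the exceptional divisor. There $Y'$ is finite over the blowing-up of $S$, and $t_i/w$ has characteristic polynomial $f_i/w^e$.
\end{proof}

We end the section with two examples concerning the statement of Theorem \ref{thm:main}. The first is a variant of the example in \cite[\S1.7]{ATW}.

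\begin{example}\label{ex:reduced}
A function as in Theorem \ref{thm:main} cannot depend only on the support of $D$, even for principal ideals. Take
$$
\cI=\bigl(y_1y_2y_3(x^2-y_1y_2y_3)\bigr)\quad\text{on }\IA^4.
$$
The maximum locus $C$ is smooth, lies in $(x=0)$ and has dimension at most two. It is invariant under the permutations and the scalings of the $y_i$. Therefore each of its components contains $0$, and its tangent space at $0$ is zero. So $C=\{0\}$. In the $y_1$-chart of the blowing-up, the total transform is generated by $y_1^5y_2y_3(x^2-y_1y_2y_3)$, which has the same support as $\cI$.
\end{example}

\begin{example}\label{ex:funct}
The plane curve $y^2=x^4(1+x)$ is irreducible, and its only non-snc point is the origin. The \'etale morphism that adjoins $\sqrt{1+x}$ over $(x\neq-1)$ splits it into two tangent components. This morphism changes the number of components, but it preserves the snc locus, so Corollary \ref{cor:main}(3) applies to it.
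\end{example}

\section{Monotone sequences}\label{sec:mono}
We first record the properties of permissible centres. The \emph{height} of a point $a\in Z$ is
$$
h(a)=\ord_aD.
$$

\begin{lemma}\label{lem:perm}
\begin{enumerate}
\item The permissible points of $Y$ form a dense open subset of $Y$. For $Y=Z$, they are the snc points.
\item Given {\rm(a)} and {\rm(b)} of Definition \ref{def:perm}, condition {\rm(c)} holds if and only if the generic point of each germ $(u_i=u_j=0)$, $i\neq j$, maps to an snc point of $\cI$.
\item A permissible $Y$ is snc with respect to every snc divisor $E$ supported in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the definition. For (2), complete the $u_i$ to coordinates in which $Y=(y=0)$. By (a), an element of $\cI_1$ of least order has an initial form in the $y$ alone. So $\cI_1$ does not vanish identically on $(u_i=u_j=0)$, and $\cI$ is generically $(u_i^{m_i}u_j^{m_j})$ there. The image of such a point is snc exactly when the two branches lie on different components.

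For (3), a component of $E$ through $a$ that does not contain the germ of $Y$ cannot divide $\cI_1$, by (a). It is therefore one of the $(u_i=0)$. The equations of the other components of $E$ are part of a minimal system of generators of $\cI_Y$.
\end{proof}

\begin{lemma}\label{lem:height}
Let $\s$ be the blowing-up of a closed permissible $C\subset\Sigma(\cI)$.
\begin{enumerate}
\item If $a'\in\Sigma(\s^*\cI)$ lies over $a\in C$, then $h(a')>h(a)$.
\item The exceptional divisor over a generic point $\eta$ of $C$ has weight at least $h(\eta)$. Its weight exceeds that of every component of $D$ through $\eta$.
\item $\Sigma(\s^*\cI)$ is the union of the non-nc locus of $\s^*\cI$ and the closure of $\s^{-1}(\Sigma(\cI)\setminus C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use \eqref{eq:perm}, and let $k=\ord_a\cI_1$. Then $\s^*\cI=w^k\cI_1'\prod u_i^{m_i}$, where $w$ defines the exceptional divisor, and every $u_i$ vanishes at $a'$. Hence
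$$
h(a')\geq k+\sum m_i=h(a)+\ord_a\cR.
$$
If $h(a')=h(a)$, then $\cI_1$ is principal and $\cI_1'$ is the unit ideal at $a'$. By (b) and (c), $a'$ is then an snc point.

(2) The weight is $\ord_\eta\cI$, and $\cI_\eta$ is not a power of the ideal of a smooth hypersurface.

(3) At a point that is nc but not snc, two branches lie on the same component. This component is singular, so it is not exceptional. The intersection of the two branches consists of non-snc points and lies in no third branch. In particular, it is not contained in the exceptional divisor.
\end{proof}

From here until the end of the proof of Lemma \ref{lem:extend}, the ground field is $\IQ$.

\begin{definitions}
A \emph{triple} $Q=(Z,\cI,Y)$ of \emph{codimension} $c$ is a pair $(Z,\cI)$ with a reduced closed subscheme $Y$ of pure codimension $c$, such that either $Y=Z$ or $Y\subset\Sigma(\cI)$. A point of $Y$ is \emph{bad} if $Y$ is not permissible there. Bad points lie in $\Sigma(\cI)$. We \emph{blow up} $Q$ only along permissible centres consisting of bad points. The result is the triple formed by the total transform of $\cI$ and the strict transform of $Y$.

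A \emph{correspondence} between triples $Q_1$ and $Q_2$ is a pair of smooth morphisms $Z_1\leftarrow V\to Z_2$ under which the $\cI_i$ have the same pull-back, as do the $\Sigma(\cI_i)$ and the $Y_i$. Two points have the same \emph{type} if they are the images of one point under a correspondence. Fibre products show that this is an equivalence relation. If $\sT$ is a set of types, $\sT(Q)$ denotes the set of points of $Z$ whose type is in $\sT$.
\end{definitions}

The height of a point depends only on its type, and so does badness. Indeed, conditions (a) and (b) of Definition \ref{def:perm} say that $\cR$ and the branches of $D$ containing $Y$ have constant order on $Y$, and that the other branches are smooth and jointly transverse to $Y$. These conditions are unchanged by smooth morphisms, and Lemma \ref{lem:perm}(2) takes care of (c).

Smooth morphisms are open, so correspondences respect the closures $\overline{\sT(Q)}$. They also respect the union of the components of $\overline{\sT(Q)}$ of any given codimension. By Lemma \ref{lem:height}(3), a correspondence that matches two centres lifts to their blowings-up.

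\begin{definition}
Consider a sequence of blowings-up $Q_0\leftarrow\cdots\leftarrow Q_t$, with centres $C_j$ of pure codimension. It is \emph{monotone} if the following holds whenever $k\geq j$: a point of $Q_k$ has the type of a point of $C_j$ only if $k=j$ and the point is in $C_j$. It is \emph{complete} if $Q_t$ has no bad points.
\end{definition}

\begin{remark}\label{rem:concat}
Suppose that one monotone sequence ends where another begins. Suppose also that there is a set of types $\sT$ such that every centre $C_j$ of the first lies in $\overline{\sT(Q_j)}$, while no type of $\sT$ occurs in any triple of the second. Then the concatenation is monotone. All our concatenations will be of this kind.
\end{remark}

\begin{theorem}\label{thm:mono}
Every triple has a complete monotone sequence.
\end{theorem}

We fix a bound on $\dim Z$ and argue by descending induction on the codimension $c$. For large $c$, $Y$ is empty. Until the end of Section \ref{sec:exist}, $Q$ has codimension $c$ and the theorem is assumed in greater codimension.

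\begin{lemma}\label{lem:closure}
Let $\sT$ be a set of bad types of height at most $b$, with $\sT(Q)\neq\emptyset$. Let $W$ be the union of the components of $\overline{\sT(Q)}$ of least codimension. Assume that, at each $a\in W$ with $h(a)<b$, $W$ is permissible and blowing it up creates no point of $\sT$ over $a$.

Then there is a monotone sequence whose last centre is the strict transform of $W$, and whose other centres consist of non-permissible points of the strict transforms of $W$. All its centres lie in the closure of $\sT$, and it creates no new point of $\sT$.
\end{lemma}

\begin{proof}
The codimension $c'$ of $W$ exceeds $c$. Take a complete monotone sequence for $(Z,\cI,W)$, and then blow up the final strict transform of $W$. By the hypothesis and Lemma \ref{lem:height}(1), no point over a centre has type in $\sT$.

Until the last step, the strict transform $W_j$ is therefore the union of the components of $\overline{\sT(Q_j)}$ of codimension $c'$. So every correspondence between these $Q_j$ is a correspondence between the triples $(Z_j,\cI_j,W_j)$. After the last step there is no component of codimension $c'$. Monotonicity follows.
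\end{proof}

Let $\sS$ be a set of bad types. An \emph{$\sS$-descendant} of $Q$ is a triple obtained from $Q$ by finitely many (possibly no) blowings-up whose centres have types in $\sS$. Every point of $\sS$ in a descendant lies over a point of $\sS$ at each earlier stage. We call $\sS$ a \emph{problem} on $Q$ if $\sS(Q')$ is closed for every $\sS$-descendant $Q'$. A \emph{solution} is a monotone sequence with centres in $\sS$, after which $\sS$ no longer occurs.

\begin{lemma}[Raising the height]\label{lem:raise}
Let $\sS$ be a problem on $Q$, and let $B$ be an integer. There is a monotone sequence after which $h>B$ on $\sS$, and whose centres lie in the closure of the set of points of $\sS$ of height at most $B$. Following it by a solution of $\sS$ gives a solution of $\sS$.
\end{lemma}

\begin{proof}
Let $b$ be the least height on $\sS(Q)$, and suppose that $b\leq B$. Let $\sT$ consist of the types in $\sS$ of height $b$. Lemma \ref{lem:closure} applies, and it increases the least codimension of $\overline{\sT}$. Finitely many applications eliminate $\sT$. By Lemma \ref{lem:height}(1), no later blowing-up in $\sS$ creates a point of $\sS$ of height at most $b$. Continue with the next height, and use Remark \ref{rem:concat}.
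\end{proof}

\section{Cleaning}\label{sec:clean}
The usual resolution of a monomial marked ideal uses a total ordering of the boundary. We have only the weights, and different components may have equal weights. This section gives a rule that treats such components symmetrically.

Let $(U,N,E,\cM,d)$ be a marked ideal in which $\cM$ is a monomial in $E$, and suppose that each component $H$ of $E$ has a positive integer weight $m_H$. At a point $a$ of the cosupport, we consider only the components through $a$ with $\mu_H>0$. The \emph{class} of such a component is the pair $(m_H,\mu_H)$. Classes are ordered lexicographically.

Put $\theta_1=1$. If $\theta_i>0$, let $\lambda_i$ be the least class such that the exponents of the components of class at most $\lambda_i$ add up to at least $\theta_i$. Let $k_i$ be the number of components of class $\lambda_i$, and subtract their exponents from $\theta_i$ to get $\theta_{i+1}$. Stop when $\theta_{i+1}\leq0$. Then $\lambda_1>\lambda_2>\cdots$. Set
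$$
\gamma(a)=(\lambda_1,-k_1,\lambda_2,-k_2,\ldots),
$$
ordered lexicographically, and let $J(a)$ be the set of components in the classes $\lambda_i$. By the minimality of $\lambda_i$,
\begin{equation}\label{eq:minimal}
\sum_{H'\in J(a)}\mu_{H'}-1<\mu_H\qquad\text{if $H\in J(a)$ is alone in its class at $a$.}
\end{equation}

\begin{lemma}\label{lem:monomial}
The minimum locus $C$ of $\gamma$ is closed and of pure codimension, and equals $N\cap H_{J(a)}$ near each $a\in C$. Suppose that every exceptional divisor is given a weight greater than those of the components containing its centre. Then blowing up $C$ increases the minimum of $\gamma$, and finitely many such blowings-up make the cosupport empty.
\end{lemma}

\begin{proof}
Replacing the components through $a$ by a subset cannot decrease $\gamma$, and it leaves $\gamma$ unchanged exactly when the subset contains $J(a)$. This proves the first assertion.

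Let $a'$ be a point of the new cosupport over $a\in C$. At least one member of $J(a)$ does not pass through $a'$. The exceptional divisor has the left side of \eqref{eq:minimal} as its exponent, and if this is positive, its class exceeds $\lambda_1$. Hence $\gamma(a')>\gamma(a)$.

Suppose that the process is infinite. At each stage, the intersections of $N$ with sets of boundary components have finitely many generic points, and these map to such points at the previous stage. By K\"onig's lemma, there is a chain $a_0\leftarrow a_1\leftarrow\cdots$ in which $a_j$ lies in the centre infinitely often.

The number of components of positive exponent through $a_j$ does not increase, so we may assume that it is constant. Each blowing-up through $a_j$ then replaces exactly one of them, a member of $J(a_j)$, by a component of greater weight. Consequently the weights are unbounded, and each weight belongs to only finitely many of the components met along the chain.

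Choose $m_0$ at least as large as the weights of the components that are never replaced. Among the classes $(m,\mu)$ met along the chain with $m>m_0$, take one with least $\mu$. This is possible because $d\mu$ is a positive integer. The class has finitely many members, and all of them are eventually replaced. The last one to be replaced is alone in its class at that moment. By \eqref{eq:minimal}, its replacement has exponent less than $\mu$, and it has weight greater than $m$. This is a contradiction.
\end{proof}

\section{Existence of monotone sequences}\label{sec:exist}
For an integer $B$, let $E^{>B}$ denote the set of components of $D$ of weight greater than $B$. By Lemma \ref{lem:perm}(3), $E^{>B}$ is snc if $B$ bounds all the weights at some earlier stage. By Lemma \ref{lem:height}(2), if $h>B$ on a centre, then its exceptional divisor belongs to $E^{>B}$.

A \emph{chart} with \emph{threshold} $B$ consists of an \'etale morphism $U\to Z$, a marked ideal $\uA=(U,N,E^{>B},\cA,d)$, and a reduced closed subscheme $G$ of its cosupport. A point $a\in G$ is \emph{regular} if, near $a$, $G$ is smooth, transverse to $E^{>B}$, and equal to the scheme $V(\cA)$. We require that the generic points of $G$ be regular, and that $d=1$ if $G\neq\emptyset$. Thus $G$ is the part of the cosupport that is to be kept.

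The non-regular points of the cosupport form a closed set, the \emph{singular set} of the chart. Under an admissible blowing-up with centre in the singular set, we transform $\uA$ as usual and replace $G$ by its strict transform.

\begin{definition}\label{def:pres}
A \emph{presentation} of a problem $\sS$ on $Q$ is a finite family of charts covering $\sS(Q)$, with a common threshold $B$ and a common codimension $q$, such that the following hold on all $\sS$-descendants, for the transformed charts.
\begin{enumerate}
\item[(P1)] $E^{>B}$ is snc, and $h>B$ on $\sS$.
\item[(P2)] The inverse image of $\sS$ in each chart is its singular set.
\item[(P3)] Every smooth subscheme of $\sS$ that is snc with respect to $E^{>B}$ is permissible.
\item[(P4)] Suppose that a correspondence $Z_1\leftarrow V\to Z_2$ between two descendants factors through charts, and that $v\in V$ lies over $\sS$. Then the two marked ideals pulled back to $V$ are equivalent at $v$, and the two sets $G$ have the same pull-back near $v$.
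\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:pres}
A problem that has a presentation has a solution.
\end{proposition}

\begin{proof}
We use descending induction on $q$. If $q>\dim Z$, then $\sS(Q)$ is empty. By (P4) and Lemma \ref{lem:equiv}, the number $\nu$ and the exponents at a point of $\sS$, in any descendant, depend only on its type.

\smallskip\noindent
\emph{Step 1: $\nu=\infty$.} If a component of $N$ on which $\cA=0$ meets $G$, then it is a component of $G$ and all its points are regular. We delete such components from the charts. The remaining points with $\nu=\infty$ define a closed smooth subscheme of $\sS(Q)$, of codimension $q$ and transverse to $E^{>B}$. Blow it up. From now on $\nu$ is finite. At regular points we have $\nu=1$ and $\cM=(1)$, so $\nu\geq1$ on $G$.

\smallskip\noindent
\emph{Step 2: $0<\nu<\infty$.} For $\nu_0>0$, let $\sS_{\nu_0}$ consist of the types of the points of $\sS$, in all descendants, at which $\nu=\nu_0$. When $\nu_0=1$, we exclude the points of $G$ that are regular for $(\cN,1)$. This exclusion depends only on the type, by Lemma \ref{lem:equiv}(2),(3), since a scheme containing a smooth $G$ equals $G$ where their tangent spaces agree.

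Let $\nu_0$ be greatest with $\sS_{\nu_0}(Q)\neq\emptyset$. In each chart that meets this set, $\nu_0$ is the maximum of $\nu$ on the cosupport. (If $\nu_0<1$, such a chart has $d>1$, so $G=\emptyset$.) In these charts, replace $\uA$ by its companion ideal $\uG$. Keep $G$ if $\nu_0=1$, and replace it by $\emptyset$ otherwise. If $G$ remains nonempty, then $\uG=(\cN,1)$. By Lemma \ref{lem:equiv}(2), we obtain a presentation of the problem $\sS_{\nu_0}$.

Choose $B'\geq B$ that bounds all the present weights. Refine the charts so that Lemma \ref{lem:contact}, applied to $\uG$ with empty boundary, gives marked ideals $\uC$ on hypersurfaces $N_1\subset N$. Then use Lemma \ref{lem:raise} to make $h>B'$ on $\sS_{\nu_0}$. All members of $E^{>B'}$ have been created since the choice of $\uC$, so $N_1$ is transverse to $E^{>B'}$. No further component with weight in $(B,B']$ will be created.

Let $s$ be the greatest number of components with weight in $(B,B']$ through a point of $\sS_{\nu_0}$. Let $\sS_{\nu_0,s}\subset\sS_{\nu_0}$ consist of the types for which this number is $s$. Near a point of $\sS_{\nu_0,s}$, shrink a chart so that it meets only the set $F$ of these $s$ components. Take the marked ideal
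\begin{equation}\label{eq:next}
\uC+(\cI_F|_{N_1},1)\qquad\text{with boundary }E^{>B'}.
\end{equation}
Let $G_F$ be the union of the components of $G\cap H_F$ whose generic points are regular for $\uG$. Such a component lies in no member of $E^{>B'}$. Hence the strict transform of $G_F$ has the same description in every descendant.

We claim that these charts present $\sS_{\nu_0,s}$, with threshold $B'$ and codimension $q+1$. Condition (P1) is clear. Condition (P3) holds because a smooth subscheme of $H_F$ that is snc with respect to $E^{>B'}$ is snc with respect to $E^{>B}$. Condition (P4) follows from Lemmas \ref{lem:contact} and \ref{lem:equiv}(3),(4).

For (P2), we must show that a point $a\in H_F$ is regular for $(\uG,G)$ if and only if it is regular for \eqref{eq:next} and $G_F$. The direct implication is immediate. For the converse, let $G_0$ be the component of $G$ that contains the germ of $G_F$ at $a$. Then $G_F$ has codimension $s$ in $G_0$, and it is cut out in $V(\cN)$ by the $s$ equations of $F$. So the embedding dimension of $V(\cN)$ at $a$ is at most
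$$
\dim\cO_{G_F,a}+s=\dim\cO_{G_0,a}.
$$
Since $G_0\subset G\subset V(\cN)$, these three schemes are smooth and equal at $a$. The equations of $F$ and of $E^{>B'}$ are then part of a regular system of parameters on them. This proves the claim.

By induction on $q$, $\sS_{\nu_0,s}$ has a solution. Later blowings-up in $\sS_{\nu_0}$ do not create points on $s$ components with weight in $(B,B']$. Repeating for the smaller values of $s$, down to $0$, we solve $\sS_{\nu_0}$.

We then return to the original charts and treat the next value of $\nu_0$. A set $\sS_{\nu_0}$ that has been eliminated does not reappear, because $\nu$ does not increase. Only finitely many values occur, since $d\nu_0$ is an integer for one of finitely many marks $d$.

\smallskip\noindent
\emph{Step 3: cleaning.} Now every point of the cosupport with $\nu>0$ lies in $G$ and is regular for $(\cN,1)$. Such a point is singular exactly when $\cM$ vanishes there, and in its chart $d=1$. Hence the singular set of every chart is the cosupport of $(\cM,d)$.

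The function $\gamma$ of Section \ref{sec:clean} depends only on the type. Its minimum locus is permissible by (P3), and it is transverse to $G$ in $N$. Under its blowing-up, $\cM$ therefore transforms as $(\cM,d)$, while $\cN$ is pulled back and remains regular along $G$. So the situation is reproduced, and no $\sS_{\nu_0}$ reappears. By Lemmas \ref{lem:height}(2) and \ref{lem:monomial}, these blowings-up form a finite monotone sequence that eliminates $\sS$. Remark \ref{rem:concat} shows that the three steps together give a solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $e$ be the greatest multiplicity of $Y$, and let $\sS_e$ be the set of bad types of multiplicity $e$. By Lemma \ref{lem:mult}, $\sS_e$ is a problem, and the multiplicity does not increase under its blowings-up. By induction on $e$, it is enough to solve $\sS_e$.

Choose marked ideals $\uY$ as in Lemma \ref{lem:mult}, covering $\sS_e(Q)$. Choose $B$ that bounds all the weights, and make $h>B$ on $\sS_e$ by Lemma \ref{lem:raise}. No member of $E^{>B}$ contains a component of $Y$. Put
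$$
\cK=\cR\cdot\prod_{m_H\leq B}\cI_H,
$$
where $H$ runs over the components of $D$ and $m_H$ is the weight of $H$. We call $\cR$ and these $\cI_H$ the \emph{factors} of $\cK$.

Let $\kappa$ be the greatest order of $\cK$ on $\sS_e$, and let $\sS_{e,\kappa}\subset\sS_e$ consist of the types at which it is attained. On $(\ord\cK=\kappa)$, each factor has locally constant order, by semicontinuity. Under a blowing-up in $\sS_{e,\kappa}$, the ideal $\cK$ transforms as $(\cK,\kappa)$, and the order of no factor increases. So it is enough to solve $\sS_{e,\kappa}$, for the decreasing values of $\kappa$.

Choose $B'\geq B$ that bounds all the present weights, and make $h>B'$ on $\sS_{e,\kappa}$. Let $s$ be the greatest number of components with weight in $(B,B']$ through a point of $\sS_{e,\kappa}$. Let $\Lambda$ be the set of points of $Y$ where the multiplicity is $e$, $\ord\cK=\kappa$, and there are exactly $s$ such components. As in Step 2 above, it is enough to solve the problem $\sS$ given by the bad points of $\Lambda$. We will find a presentation of it with threshold $B'$ and codimension $0$.

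Near a point $a$ of $\sS$, let $F$ be the set of those $s$ components. Then $\Lambda$ is the cosupport of
\begin{equation}\label{eq:top}
\uY+(\cK,\kappa)+(\cI_F,1)\qquad\text{with boundary }E^{>B'},
\end{equation}
and this persists in descendants. By Lemma \ref{lem:mult}, correspondences respect \eqref{eq:top} up to equivalence. Condition (P1) is clear. Condition (P3) holds because the factors of $\cK$ and the members of $F$ have locally constant order on $\Lambda$.

Let $G$ be the closure of the set of points of $\Lambda$ at which $Y$ is permissible. It is empty if $e>1$, and correspondences respect it. At a permissible point, $\Lambda$ is cut out in $Y$ by those $u_i$ of \eqref{eq:perm} whose weight is at most $B'$. So $\Lambda$ is smooth and transverse to $E^{>B'}$ there. It follows that $G$ transforms by strict transform. If $a\notin G$, we take \eqref{eq:top} as a chart, on a neighbourhood disjoint from $G$, and (P2) holds for it.

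Suppose that $a\in G$, so that $Y$ is smooth. Let $\cK_i$ be the factors of $\cK$ at $a$. Let $k_i$ be the generic order of $\cK_i$ along $Y$, and let $k_i+\varepsilon_i$ be its order at $a$. This is also its order at the nearby permissible points of $\Lambda$. By Definition \ref{def:perm}, $\varepsilon_i\leq1$ for all $i$, and $\varepsilon_i=0$ for the factor $\cR$. Number the factors so that $\varepsilon_i=1$ exactly for $i=1,\ldots,p$. For these $i$, write a generator of $\cK_i$ as $g_i=\sum_{|\alpha|=k_i}c_{i\alpha}y^\alpha$, where $Y=(y=0)$. Let $\fc_i\subset\cO_Y$ be generated by the restrictions of the $c_{i\alpha}$. Our chart at $a$ consists of $G$ and $(\cJ,1)$, where
$$
\cJ=\cI_Y+(c_{i\alpha}:\,1\leq i\leq p,\ |\alpha|=k_i)+\cI_F.
$$

This marked ideal and its transforms are equivalent to \eqref{eq:top} and its transforms. Indeed, each factor has kept its order since $B'$ was chosen. By the last assertion of Lemma \ref{lem:contact}, we may therefore replace $(\cK,\kappa)$ by $\sum(\cK_i,k_i+\varepsilon_i)$. A summand with $\varepsilon_i=0$ imposes no condition on $Y$. A summand with $\varepsilon_i=1$ imposes the vanishing of $\fc_i$, and under every test transformation $\fc_i$ transforms with mark $1$. This gives (P4).

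It remains to prove that the regular points of this chart, in any descendant, are exactly the permissible points of $\Lambda$. At a permissible point, each $\fc_i$ is generated by the restriction of one of the functions $u$ in \eqref{eq:perm}, so the point is regular.

Conversely, let $a$ be regular, and let $\eta$ be the generic point of $G$ at $a$. Since $\eta$ is permissible, $G$ has codimension $p+s$ in $Y$, and each $\fc_i$ is principal and proper at $\eta$. In the factorial ring $\cO_{Y,a}$ we can thus write $\fc_i=f_i\fb_i$, where $f_i$ vanishes at $\eta$. The ideal $\sum f_i\fb_i+\cI_F|_Y$ contains $p+s$ independent parameters. Hence every $\fb_i$ is the unit ideal. Moreover the $f_i$, with the equations of $F$ and of $E^{>B'}$, are part of a regular system of parameters of $\cO_{Y,a}$.

We now show that $g=g_i$ has a smooth branch that cuts out $\Delta=(f_i=0)$ on $Y$. Write $f=f_i$, $k=k_i$ and $A=\cO_{\Delta,a}$. The completion of $\cO_{Z,a}$ along $\Delta$ is $A[[f,y]]$, and
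$$
g=fP(y)+P_1(y)+(\text{terms of degree}\geq k+2\text{ in }f,y).
$$
Here $P$ and $P_1$ are forms of degrees $k$ and $k+1$, and some coefficient of $P$ is a unit. The required branch exists at $\eta$, and hence at the generic point of $\Delta$. So $g$ has a root $f=\sum_{j\geq1}\phi_j(y)$, where $\phi_j$ is a form of degree $j$ over an extension of the fraction field of $A$.

The part of degree $k+j$ of the equation for this root expresses $\phi_jP$ as a polynomial over $A$ in $y,\phi_1,\ldots,\phi_{j-1}$. By Gauss's lemma and induction, $\phi_j\in A[y]$. Thus the branch exists formally at $a$. Since $\cO_{Z,a}$ is excellent, it exists on an \'etale neighbourhood.

The complementary factor of $g$ has order $k$ both at $a$ and along $Y$. The $p$ branches that we have found, and the members of $E^{>B}$, lie on distinct components of $D$. So $Y$ is permissible at $a$, and (P2) holds. Proposition \ref{prop:pres} now solves $\sS$.
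\end{proof}

\section{Construction of the invariant}\label{sec:alg}
In this section we prove Theorem \ref{thm:main}. All triples now have $Y=Z$. We regard them as pairs $(Z,\cI)$, and ``bad'' means ``non-snc''.

Let $Q_0\leftarrow\cdots\leftarrow Q_t$ be a complete monotone sequence. Its $j$th \emph{level} $\sT_j$ is the set of types of the points of the centre $C_j$. The levels are disjoint. Every bad point of $Q_j$ eventually lies in a centre, so its type belongs to some $\sT_k$ with $k\geq j$.

Let $Q$ be an arbitrary pair, and let $a\in\sT_j(Q)$. A correspondence between $a$ and a point of $C_j$, together with its lift to the blowings-up, gives the following.
\begin{enumerate}
\item[(L1)] Near $a$, every bad point has type in $\bigcup_{k\geq j}\sT_k$, and $\sT_j(Q)$ is a closed permissible subscheme of the same codimension as $C_j$.
\item[(L2)] After this subscheme is blown up, every bad point over $a$ has type in $\bigcup_{k>j}\sT_k$.
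\end{enumerate}

\begin{lemma}\label{lem:extend}
For every pair $P$, the disjoint union $Q_0\sqcup P$ has a complete monotone sequence in which $\sT_0,\ldots,\sT_{t-1}$ are contained in distinct levels, in this order.
\end{lemma}

\begin{proof}
Put $\sU=\bigcup\sT_j$, and let $B$ bound the heights of the types in $\sU$. By (L1), the bad types outside $\sU$ form a problem on every pair. Applying Lemma \ref{lem:raise} to it, we arrange that
\begin{equation}\label{eq:high}
h>B\ \text{ at every bad point whose type is not in }\sU.
\end{equation}
These blowings-up do not affect $Q_0$.

We next remove the $\sT_j$ one at a time. Suppose that the present pair $Q$ satisfies \eqref{eq:high}, has no point of $\sT_0,\ldots,\sT_{j-1}$, and has $Q_j$ as its part over $Q_0$. Let $W=\overline{\sT_j(Q)}$. By (L1), $W$ has pure codimension and is permissible on $\sT_j(Q)$, and its other points have types outside $\sU$. These other points have height greater than $B$. In view of (L2), Lemma \ref{lem:closure} applies with $b=B$.

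Consider the bad points created by the sequence of that lemma. Those over $\sT_j(Q)$ have types in $\bigcup_{k>j}\sT_k$. The others have height greater than $B$, so their types are not in $\sU$. Thus our assumptions hold again for $j+1$. The last centre contains $C_j$, so its level contains $\sT_j$.

When all the $\sT_j$ have been removed, every bad point has height greater than $B$. We finish with a complete monotone sequence given by Theorem \ref{thm:mono}. No bad type of height at most $B$ occurs in it. By \eqref{eq:high} and Remark \ref{rem:concat}, the whole sequence is monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Up to isomorphism, there are countably many pairs $P_1,P_2,\ldots$ over $\IQ$. Theorem \ref{thm:mono} and Lemma \ref{lem:extend} give complete monotone sequences for $P_1\sqcup\cdots\sqcup P_n$, $n\geq1$, such that the levels of each are contained in distinct levels of the next, in the same order.

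Assign decreasing positive rational numbers to the levels of the first sequence. Since $\IQ_{>0}$ is densely ordered and has no endpoints, the assignment extends to each later sequence. Every bad type receives a number in this way. Give the snc types the number $0$, and let $\iota_\cI(a)$ be the number of the type of $a$.

For $P_n$, assertions (1) and (2) follow from (L1), and (3) follows from (L2). By (L2), every bad type obtained from $P_n$ by blowing up closed strata lies in one of the finitely many levels of the $n$th sequence. Blowing up a closed stratum removes it and changes only strata of smaller value. So the vector that counts the strata of each value, listed from the largest value down, decreases lexicographically. This proves (4). A smooth morphism that preserves the snc locus preserves types, which gives the sufficiency in (5) over $\IQ$. The necessity follows from (1).

Now let $(Z,\cI)$ be defined over any field $k$ of characteristic zero. A \emph{model} consists of a finitely generated smooth $\IQ$-subalgebra $A\subset k$ and a pair $(Z_A,\cI_A)$, with $Z_A$ smooth over $A$, such that $Z$, $\cI$ and $\Sigma(\cI)$ are obtained from $Z_A$, $\cI_A$ and $\Sigma(\cI_A)$ by base change to $k$. To get a model, spread out $Z$, $\cI$ and the components of $D$. The projection $\pi\colon Z\to Z_A$ is a regular morphism. Set
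$$
\iota_\cI=\iota_{\cI_A}\circ\pi.
$$
Two models become isomorphic over a larger algebra. After we invert one element, this algebra is smooth over both and the projections preserve the snc locus. So $\iota_\cI$ does not depend on the model.

Permissibility is preserved by pull-back along $\pi$. By Lemma \ref{lem:height}(3), the blowing-up of a model along a closed level set is a model of the corresponding blowing-up of $Z$. Assertions (1)--(3) follow, on restricting to the open sets $(\iota\leq\lambda)$. The values again stay in a finite set, which gives (4). Finally, a smooth morphism that preserves the snc locus spreads out to such a morphism of models, and a model remains a model under a field extension that preserves the snc locus. This proves (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Start with $\cI=\cO_Z(-X-E)$, and blow up the maximum locus as long as the maximum is positive. By Lemma \ref{lem:perm}(3) and induction, $C_j$ is snc with respect to $E_j$, and $E_{j+1}$ is snc. The support of $D_j$ is $X_j\cup E_j$. Hence $\Sigma(\cO(-D_j))$ is the non-snc locus of $(X_j,E_j)$, and it lies in $X_j$. Assertions (1) and (2) now follow from Theorem \ref{thm:main}. By Lemma \ref{lem:height}(3), a morphism that preserves the snc locus lifts to one with the same property at each step. So (3) follows from Theorem \ref{thm:main}(5).
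\end{proof}

\begin{remark}
The same sequence gives a partial desingularization for every $\lambda\geq0$. If we stop as soon as the maximum is at most $\lambda$, then only singularities in the open class $(\iota\leq\lambda)$ remain, and no centre has contained a point of this class. The case $\lambda=0$ is resolution avoiding simple normal crossings.
\end{remark}

\end{document}
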